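\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\oP}{\overline{\mathsf P}}
\newcommand{\Cl}{\mathscr C_\infty}
\newcommand{\cS}{\mathscr S}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\btau}{\bar\tau}

\title[Sharp criteria for anomalous heat-kernel decay]{Sharp criteria for anomalous heat-kernel decay among i.i.d.\ random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

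\begin{document}

\begin{abstract}
We study the quenched return probability $\sP_\omega^{2n}(0,0)$ of the random walk on $\Z^d$, $d\ge2$, among i.i.d.\ conductances with finite mean whose positive edges percolate. We characterize the laws for which it has the asymptotics predicted by the local central limit theorem. In $d=2,3$ all laws do. In $d=4$ the criterion is a logarithmic condition on the dyadic masses of the law. In $d\ge5$ it is that the conductances have a moment of order $d/4$ and that the maximum of $4d-2$ of them, when positive, has a negative moment of order $d(d-4)/(4(d-2))$. More generally, we decide for each law which almost-sure upper bounds hold between the diffusive rate and the universal bounds of Berger, Biskup, Hoffman and Kozma. For bounded conductances with $\PP(\omega_e\le s)\asymp s^\gamma$ and $d\ge5$, the decay exponent is the minimum of $d/2$ and $2+4(d-2)(2d-1)\gamma/d$.
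\end{abstract}

\maketitle

\section{Introduction}

Give the nearest-neighbor edges of $\Z^d$, $d\ge2$, conductances $\omega_e\in[0,\infty)$ that are i.i.d.\ under a measure $\PP$, and suppose that $\PP(\omega_e>0)$ exceeds the bond percolation threshold $p_{\rm c}(d)$. On the infinite cluster $\Cl$ of positive edges consider the Markov chain
\[
\sP_\omega(x,y)=\frac{\omega_{xy}}{\pi_\omega(x)},\qquad \pi_\omega(x)=\sum_{y}\omega_{xy}.
\]
If $\E\omega_e<\infty$, this walk satisfies a quenched invariance principle with a covariance $\sigma^2I$, $\sigma>0$. This is due to Mathieu~\cite{Ma} and Biskup and Prescott~\cite{BP} for bounded conductances, and to Andres, Barlow, Deuschel and Hambly~\cite{ABDH} in general. A local limit theorem would then say that $\sP_\omega^{2n}(0,0)$ is asymptotic to
\begin{equation}\label{gauss}
\oP_n(\omega)=\frac{2\pi_\omega(0)}{\fm\,(4\pi\sigma^2n)^{d/2}},\qquad\text{where}\quad \fm=\E\bigl[\pi_\omega(0);\,0\in\Cl\bigr].
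\end{equation}
For the walk on a percolation cluster this was proved by Barlow and Hambly~\cite{BH}.

Berger, Biskup, Hoffman and Kozma~\cite{BBHK} found that the prediction can fail. For conductances in $[0,1]$ they proved
\begin{equation}\label{universal}
\sP_\omega^{2n}(0,0)=\begin{cases}O(n^{-d/2}),&d=2,3,\\ O(n^{-2}\log n),&d=4,\\ o(n^{-2}),&d\ge5,\end{cases}
\end{equation}
and they built laws that come arbitrarily close to the last rate. Biskup and Boukhadra~\cite{BB} built the corresponding laws in $d=4$. Biskup, Louidor, Rozinov and Vandenberg-Rodes~\cite{BLRV} improved the four-dimensional bound to $o(n^{-2}\log n)$ and showed that slow decay is caused by trapping. Together these results identify the worst case over all bounded laws. They do not tell us how a given law behaves.

That question has been studied mainly for bounded conductances with a power-law tail,
\begin{equation}\label{power}
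\PP(\omega_e\le s)\asymp s^\gamma,\qquad s\downarrow0.
\end{equation}
Boukhadra~\cite{B1,B2} showed that in $d\ge5$ the decay exponent is standard for large $\gamma$ and anomalous for small $\gamma$. In~\cite{B3} he obtained the lower bound $n^{-2-(d-1)(4d-2)\gamma-o(1)}$ for small $\gamma$; a later preprint~\cite{B4} is discussed in Sect.~\ref{sec2}. Boukhadra, Kumagai and Mathieu~\cite{BKM} proved a local limit theorem for $\gamma>d/(8d-4)$. Their threshold is optimal for bounds that hold uniformly over a diffusive box, and they left open whether it is optimal for the return probability. The problem of locating the threshold, also in $d=4$, is raised in~\cite{BB} as well. For ergodic environments, diffusive bounds are known under moment conditions on $\omega_e$ and $1/\omega_e$; see \cite{ADS,MO} and the recent paper~\cite{ACSY}.

The purpose of this paper is to give conditions on an i.i.d.\ law that are both necessary and sufficient, for diffusive decay and for each of the slower rates allowed by \eqref{universal}. We assume neither that the conductances are bounded nor that their tails are regular.

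\section{Main results}\label{sec2}

Throughout, statements about the walk that hold ``almost surely'' hold for $\PP$-a.e.\ $\omega$ with $0\in\Cl$. An edge of $\Z^d$ is adjacent to $4d-2$ others, and our criteria involve only this local picture. Take $4d-1$ independent copies $\omega_0,\dots,\omega_{4d-2}$ of $\omega_e$ and put
\[
W=\omega_0,\qquad M=\max_{1\le i\le4d-2}\omega_i,\qquad \Theta=W/M\quad\text{on }\{M>0\}.
\]
We also set
\[
\beta_{\rm c}=\frac{d(d-4)}{4(d-2)},\qquad\delta(t)=\PP\Bigl(\frac1{2t}<M\le\frac1t\Bigr)+t\,\PP(t<W\le2t).
\]

\begin{theorem}\label{thm1}
Let the conductances be i.i.d.\ with $\PP(\omega_e>0)>p_{\rm c}(d)$ and $\E\omega_e<\infty$.
\begin{enumerate}
\item If $d=2,3$, then $\sP_\omega^{2n}(0,0)/\oP_n(\omega)\to1$ almost surely.
\item If $d=4$, this convergence holds if and only if $\delta(t)\log t\to0$ as $t\to\infty$. The ratio is almost surely bounded if and only if $\limsup_{t\to\infty}\delta(t)\log t<\infty$.
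\item If $d\ge5$, this convergence holds if and only if
\begin{equation}\label{moments}
\E\bigl[W^{d/4}\bigr]<\infty\quad\text{and}\quad\E\bigl[M^{-\beta_{\rm c}};\,M>0\bigr]<\infty.
\end{equation}
When \eqref{moments} fails, the ratio is almost surely unbounded.
\end{enumerate}
If instead $\E\omega_e=\infty$ and $d\ge3$, then $\limsup_n n^{d/2}\sP_\omega^{2n}(0,0)=\infty$ almost surely.
\end{theorem}

In $d\ge3$ this classifies all i.i.d.\ laws on $[0,\infty)$ whose positive edges percolate. Since $\sum_k\delta(2^k)<\infty$, the condition in $d=4$ holds whenever $\delta(2^k)$ is eventually monotone. An anomaly in four dimensions thus requires an irregular law, such as the lacunary laws of~\cite{BB}.

Parts (2) and (3) are special cases of the following test, which covers all the intermediate rates.

\begin{theorem}\label{thm2}
Let the conductances be i.i.d.\ with $\PP(\omega_e>0)>p_{\rm c}(d)$ and $\E\omega_e<\infty$.

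\noindent$(1)$ Let $d\ge5$ and $\theta=d/(2d-4)$. Let $\psi\colon[1,\infty)\to(0,\infty)$ be non-decreasing with $\psi(t)t^{-(d-4)/2}$ non-increasing, and put
\[
I(\psi)=\E\bigl[(W\psi(\Theta))^\theta;\,0<M<W\bigr].
\]
If $I(\psi)<\infty$, then almost surely
\[
\sP_\omega^{2n}(0,0)=\oP_n(\omega)+o\Bigl(\frac1{n^2\psi(n)}\Bigr).
\]
If $I(\psi)=\infty$, then $\limsup_nn^2\psi(n)\sP_\omega^{2n}(0,0)=\infty$ almost surely.

\noindent$(2)$ Let $d=4$. Let $\chi\colon[2,\infty)\to(0,\infty)$ be non-decreasing with $\chi(t)/\log t$ non-increasing, and put
\[
J(\chi)=\limsup_{t\to\infty}\frac{\delta(t)\log t}{\chi(t)}.
\]
Then almost surely
\[
\limsup_{n\to\infty}\frac{n^2}{\chi(n)}\bigl|\sP_\omega^{2n}(0,0)-\oP_n(\omega)\bigr|
\]
is zero, positive and finite, or infinite according as $J(\chi)$ is.
\end{theorem}

The choices $\psi=1$ and $\chi=\log$ give back the universal bounds of \cite{BBHK,BLRV}, now for all laws with finite mean. For bounded conductances, $I(\psi)<\infty$ simply means that $\E[\psi(1/M)^\theta;\,0<M<1]<\infty$. For power-law tails we also prove a matching lower bound at all large times.

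\begin{theorem}\label{thm3}
Let $d\ge5$, let the conductances be i.i.d.\ in $[0,1]$ with $\PP(\omega_e>0)>p_{\rm c}(d)$, and suppose that $\PP(0<M\le s)\asymp s^\beta$ as $s\downarrow0$ for some $\beta>0$. If $\beta>\beta_{\rm c}$, then $\sP_\omega^{2n}(0,0)/\oP_n(\omega)\to1$ almost surely. If $\beta\le\beta_{\rm c}$, then almost surely
\begin{equation}\label{exponent}
\sP_\omega^{2n}(0,0)=n^{-a+o(1)},\qquad a=2+\Bigl(2-\frac4d\Bigr)\beta,
\end{equation}
and
\begin{equation}\label{logs}
\limsup_{n\to\infty}\frac{n^a\,\sP_\omega^{2n}(0,0)}{(\log n)^b}=\begin{cases}0,&b>2-4/d,\\ \infty,&b\le2-4/d.\end{cases}
\end{equation}
\end{theorem}

Under \eqref{power} we have $\beta=(4d-2)\gamma$. Hence, in $d\ge5$, the decay is diffusive exactly when
\[
\gamma>\gamma_{\rm c}=\frac{d(d-4)}{8(d-2)(2d-1)},
\]
which is less than half of the threshold in~\cite{BKM}. In $d=4$ it is diffusive for every $\gamma>0$. If the law has an atom at zero and $\PP(0<\omega_e\le s)\asymp s^\gamma$, then $\beta=\gamma$.

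The preprint~\cite{B4} gives, for power-law tails, the upper bound $n^{-2-\beta+o(1)}\vee n^{-d/2}$ in probability. This covers $d=4$, and it suggests the critical value $\beta=(d-4)/2$ in $d\ge5$. The preprint also states an almost-sure lower bound $n^{-2-\beta-o(1)}$ for $\beta<1/2$, which contradicts Theorem~\ref{thm3}. The argument for that bound applies the Cauchy--Schwarz inequality to a list of edges that depends on the trajectory as if the list were fixed. Theorem~\ref{thm1}(3) likewise contradicts the statement in~\cite{B4} that, for conductances in $[1,\infty)$, every tail exponent above one gives diffusive decay.

The criteria can be read off from the trap of~\cite{BBHK}: an edge of conductance $W$ whose neighbors have conductance at most $M$. At distance $r$ from the origin, the walk enters it with probability about $Mr^{2-d}$ and stays for a time about $\Theta$. At that time scale the trap contributes
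\[
(Mr^{2-d})^2/W=W\Theta^{-2}r^{4-2d}
\]
to the return probability. In $d\ge5$ the nearest traps dominate the sum of these terms, and $I(\psi)$ is a Borel--Cantelli test. In $d=4$ all dyadic distances contribute equally, and a law of large numbers applies. The main work is to show that no other configuration does better.

From \cite{BBHK,BP,Ma} we take the splitting of $\Cl$ into a strong cluster and small holes. Our upper bound is a form of Nash's argument, run with Poincar\'e inequalities on boxes as in Barlow~\cite{Ba} and with paths through holes as in~\cite{BKM}. The new step is to sort the sites by a time-dependent depth. Shallow sites obey a Poincar\'e inequality with no logarithmic loss, and deep sites are controlled by their hitting probabilities. We do not treat $d=2$ with infinite mean, and we make no claim about off-diagonal behavior.

The upper bounds and Theorem~\ref{thm1}(1) are proved in Sect.~\ref{sec3}. The lower bounds, and the remaining assertions, are proved in Sect.~\ref{sec4}. Two lemmas on the environment are deferred to the Appendix (Sect.~\ref{sec5}).

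\section{Heat-kernel upper bounds}\label{sec3}

We write the return probability as a squared $\ell^2$-norm and estimate separately the parts carried by shallow and by deep sites. Unless stated otherwise, $\E\omega_e<\infty$. Constants $c,C$ are deterministic and $C(\omega)$ is a.s.\ finite; all may change from line to line.

\subsection{Continuous time}
We drop $\omega$ from $\pi_\omega$, write $|x|$ for the $\ell^\infty$-norm, and let $Q(x,r)=\{y\in\Z^d\colon|y-x|\le r\}$. Functions are defined on $\Cl$, and sums over sites or edges are restricted to $\Cl$ where appropriate. For $U\subset\Z^d$ put
\[
\pi(U)=\sum_{x\in U}\pi(x),\qquad\|f\|_U^2=\sum_{x\in U}\pi(x)f(x)^2,\qquad\EE_U(f)=\sum_{\{x,y\}\subset U}\omega_{xy}\bigl(f(x)-f(y)\bigr)^2.
\]
We omit $U$ when $U=\Z^d$.

Let $(X_t)$ be the walk started at $0$ that jumps according to $\sP_\omega$ at rate one, and let $P$ be its quenched law. Define
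\[
u_t(x)=\frac{P(X_t=x)}{\pi(x)},\qquad q_t=u_t(0),\qquad G(x)=\int_0^\infty u_t(x)\dd t.
\]
Let $\mu$ be the spectral measure of $I-\sP_\omega$ on $\ell^2(\pi)$ for the vector $u_0$. Then $q_t=\int\e^{-t\lambda}\mu(\mathrm d\lambda)$ is decreasing, and
\begin{equation}\label{spectral}
\|u_t\|^2=q_{2t},\qquad\EE(u_t)=\int\lambda\e^{-2t\lambda}\mu(\mathrm d\lambda)\le\frac{q_t}t.
\end{equation}
Since $\Z^d$ is bipartite, $\mu$ is symmetric about $1$, and so $\sP_\omega^{2n}(0,0)=2\pi(0)\int_{[0,1)}(1-\lambda)^{2n}\mu(\mathrm d\lambda)$. Splitting the integral at $\lambda=n^{-2/3}$ gives
\[
\sP_\omega^{2n}(0,0)=2\pi(0)\,q_{2n}\,(1+o(1))+O(\e^{-n^{1/3}}).
\]
It therefore suffices to prove the theorems for $q_t$, with $\oP_n$ replaced by $\kappa t^{-d/2}$. Here $\kappa=p_1(0)/\fm$, and $p_t$ is the centered Gaussian density with covariance $\sigma^2tI$.

We use two facts from \cite[Theorems~1.1 and~1.2]{ABDH}, which hold for all i.i.d.\ laws with $\PP(\omega_e>0)>p_{\rm c}(d)$. First, almost surely,
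\begin{equation}\label{clt}
X_t/\sqrt t\ \Longrightarrow\ N(0,\sigma^2I),\qquad\text{with $\sigma>0$ if $\E\omega_e<\infty$ and $\sigma=0$ otherwise.}
\end{equation}
Second, if $d\ge3$, then almost surely
\begin{equation}\label{green}
C(\omega)^{-1}(1+|x|)^{2-d}\le G(x)\le C(\omega)(1+|x|)^{2-d},\qquad x\in\Cl.
\end{equation}

\subsection{The depth of a site}
Fix a small $\alpha\in(0,1)$. The \emph{type} of an edge $e$ is \emph{zero}, \emph{weak}, \emph{moderate} or \emph{large} according as $\omega_e$ lies in $\{0\}$, $(0,\alpha)$, $[\alpha,1/\alpha]$ or $(1/\alpha,\infty)$. We take $\alpha$ so small that the moderate edges are supercritical and Lemma~\ref{lem-reg} below applies. Let $\cS$ be the infinite cluster of the edges with $\omega_e\ge\alpha$. For $x\in\Cl\setminus\cS$, the \emph{hole} of $x$ is its component in $\Cl\setminus\cS$, connected through positive edges.

Let $\TT$ be the $\sigma$-algebra generated by the types of all edges. Given $\TT$, the conductances are independent, each with its law conditioned on its type. As there are finitely many types, for any $F\ge0$ and any distinct edges $e_0,\dots,e_{4d-2}$ we have
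\begin{equation}\label{fe}
\E\bigl[F(\omega_{e_0},\dots,\omega_{e_{4d-2}})\,\big|\,\TT\bigr]\le C\,\E F(\omega_0,\dots,\omega_{4d-2}).
\end{equation}

Write $A_rf(x)$ for the arithmetic mean of $f$ over $\cS\cap Q(x,r)$. The next lemma collects known percolation estimates; see the Appendix.

\begin{lemma}\label{lem-reg}
For small $\alpha$ there are $\Lambda\ge1$ and a translation-covariant, $\TT$-measurable field $L_x\in\{1,2,4,\dots\}$, $x\in\Z^d$, with all moments finite, such that the following hold.
\begin{enumerate}
\item The hole of $x$, if any, and the cluster of large edges at $x$ lie in $Q(x,L_x-1)$.
\item For all integers $r\ge L_x$ we have $|\cS\cap Q(x,r)|\ge cr^d$ and, for all $f$,
\[
\sum_{y\in\cS\cap Q(x,r)}\bigl(f(y)-A_rf(x)\bigr)^2\le Cr^2\EE_{Q(x,\Lambda r)}(f).
\]
\end{enumerate}
\end{lemma}

By the Borel--Cantelli lemma, $\max_{|x|\le r}L_x=r^{o(1)}$ a.s. By (2) and Jensen's inequality, if $|x-y|\le r$ and $r\ge L_x\vee L_y$, then
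\begin{equation}\label{step}
\bigl(A_rf(x)-A_{2r}f(y)\bigr)^2\le Cr^{2-d}\EE_{Q(y,2\Lambda r)}(f).
\end{equation}

For $x\in\cS$ put $b_x=\alpha$. For $x\in\Cl\setminus\cS$ let $b_x\in(0,\alpha)$ be the largest $b$ such that $x$ is joined to $\cS$ by edges of conductance at least $b$. The \emph{depth} of $x$ and its inflated version are
\[
\tau_x=\frac{\pi(x)}{b_x},\qquad\btau_x=L_x^{2d+1}\tau_x.
\]
Given $\TT$, both are functions of the conductances in $Q(x,L_x)$. Let $C_0=2d/\alpha^2$.

\begin{lemma}\label{lem-depth}
The following hold on the event $\{x\in\Cl\}$.
\begin{enumerate}
\item For all $f$, $(f(x)-A_{L_x}f(x))^2\le CL_x^db_x^{-1}\EE_{Q(x,\Lambda L_x)}(f)$.
\item If $d\ge3$, then $P(X\text{ ever visits }x)\le CL_x^db_xG(x)$.
\item Let $\Phi\ge0$ satisfy $\Phi(w',\tau')\le B\Phi(w,\tau)$ whenever $0<w\le w'\le2dw$ and $1<\tau\le\tau'\le C_0\tau$. Then
\[
\E\bigl[\Phi(\pi(x),\tau_x)\1_{\{\tau_x>C_0\}}\,\big|\,\TT\bigr]\le CBL_x^C\,\E\bigl[\Phi(W,\Theta);\,0<M<W\bigr].
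\]
\end{enumerate}
\end{lemma}

\begin{proof}
There is a self-avoiding path in $Q(x,L_x)$ from $x$ to some $y\in\cS$ whose conductances are at least $b_x$. It has at most $CL_x^d$ edges. Part (1) follows by applying Cauchy--Schwarz along this path and Lemma~\ref{lem-reg}(2) at $y$.

Let $\KK_x$ be the cluster of $x$ formed by the large edges if $x\in\cS$, and by the edges with $\omega_e>b_x$ otherwise. In the second case $\KK_x$ misses $\cS$, by the maximality of $b_x$. In both cases, therefore, $\KK_x\subset Q(x,L_x-1)$. Let $M'$ be the largest conductance on the edge boundary of $\KK_x$. Since $x$ is joined to infinity by edges of conductance at least $b_x$,
\[
b_x\le M'\le b_x/\alpha^2.
\]
The probability of visiting $x$ equals $G(x)$ times the effective conductance from $x$ to infinity. The latter is at most the total conductance of the edge boundary of $\KK_x$. This gives (2).

Now suppose $\tau_x>C_0$, and let $W'$ be the largest conductance of an edge at $x$. Then $W'\ge\pi(x)/2d>b_x/\alpha^2$, so both endpoints of that edge are in $\KK_x$. They lie on $2d-1$ lines parallel to the axes, and each line contains at least two boundary edges of $\KK_x$. Choose $4d-2$ boundary edges, including one of conductance $M'$. We have found $4d-1$ distinct edges in $Q(x,L_x)$ for which
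\[
0<M'<W',\qquad W'\le\pi(x)\le2dW',\qquad W'/M'\le\tau_x\le C_0W'/M'.
\]
To get (3), sum \eqref{fe} over the at most $CL_x^C$ possible lists of such edges.
\end{proof}

\subsection{Shallow sites}
The masses $\pi(x)$ have only a first moment. Once they are truncated, however, they are spread out in the following uniform sense, proved in the Appendix.

\begin{lemma}\label{lem-mass}
Almost surely, for all large integers $T$, all $|y|\le T^5$ and all $1\le r\le T^5$,
\[
\sum_{x\in Q(y,r)}\pi(x)\wedge T\le C\bigl(r^d+Tr^{1/2}\bigr).
\]
\end{lemma}

Given an integer $R$, let $T=R^2$ if $d\ge3$ and $T=R$ if $d=2$. The set of \emph{shallow} sites is
\[
V_R=\bigl\{x\in\Cl\cap[-R^4,R^4)^d\colon\btau_x\le T\bigr\}.
\]
The cubes $Q_z=Rz+[0,R)^d$ with $z\in[-R^3,R^3)^d\cap\Z^d$ tile the box $[-R^4,R^4)^d$. Let $f_z$ be the $\pi$-average of $f$ over $Q_z\cap V_R$.

\begin{proposition}\label{prop-PI}
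Almost surely, for all large $R$, each of these cubes satisfies $cR^d\le\pi(Q_z\cap V_R)\le CR^d$, and for every $f$,
\begin{equation}\label{PI}
\sum_z\|f-f_z\|^2_{Q_z\cap V_R}\le CR^2\EE(f).
\end{equation}
If $d\ge3$ and $f(x)\to0$ as $|x|\to\infty$, then also
\begin{equation}\label{FK}
\|f\|^2_{V_R\cap Q(0,R)}\le CR^2\EE(f).
\end{equation}
\end{proposition}

\begin{proof}
On $V_R$ we have $\pi(x)\le T$, so the upper bound on $\pi(Q_z\cap V_R)$ follows from Lemma~\ref{lem-mass}. The cube $Q_z$ contains at least $cR^d$ sites of $\cS$, each of mass at least $\alpha$. Those outside $V_R$ have $\pi(x)>\alpha TL_x^{-2d-1}\ge T^{1/2}$, and by Lemma~\ref{lem-mass} there are at most $CR^dT^{-1/2}$ of them. This gives the lower bound.

Let $\rho$ be the least power of two with $\rho\ge R$, and let $c_z=A_{2\rho}f(Rz)$. For $x\in Q_z\cap V_R$ write
\[
f(x)-c_z=\bigl[f(x)-A_{L_x}f(x)\bigr]+\sum_{L_x\le r<\rho}\bigl[A_rf(x)-A_{2r}f(x)\bigr]+\bigl[A_\rho f(x)-c_z\bigr],
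\]
where $r$ runs over powers of two. We estimate each term in the norm $\|\cdot\|_{V_R}$. By Lemma~\ref{lem-depth}(1), the squared norm of the first term is at most
\[
C\sum_{x\in V_R}L_x^d\tau_x\,\EE_{Q(x,\Lambda L_x)}(f)\le CT\sum_xL_x^{-d-1}\EE_{Q(x,\Lambda L_x)}(f)\le CT\EE(f).
\]
The last step holds because an edge at $y$ is counted with total weight at most $C\sum_x(1+|x-y|)^{-d-1}$. By \eqref{step} and Lemma~\ref{lem-mass}, the squared norm of the term at scale $r$, including the last term with $r=\rho$, is at most
\[
Cr^{2-d}\sum_{x\in V_R}\pi(x)\EE_{Q(x,3\Lambda r)}(f)\le C\bigl(r^2+Tr^{5/2-d}\bigr)\EE(f).
\]
By the choice of $T$, the norms sum to at most $CR\,\EE(f)^{1/2}$. This proves \eqref{PI} with $c_z$ in place of $f_z$, and passing to $f_z$ only decreases the left side.

If $d\ge3$ and $f\to0$ at infinity, summing \eqref{step} over the dyadic $r\ge2\rho$ gives $c_z^2\le CR^{2-d}\EE(f)$. Since $Q(0,R)$ meets at most $3^d$ of the cubes, \eqref{FK} follows.
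\end{proof}

For $f\ge0$, orthogonality and \eqref{PI} give
\begin{equation}\label{nash}
\|f\|_{V_R}^2\le CR^2\EE(f)+\sum_z\frac1{\pi(Q_z\cap V_R)}\Bigl(\sum_{x\in Q_z}\pi(x)f(x)\Bigr)^2.
\end{equation}
Apply the ergodic theorem to $\pi(x)\1_{\{x\in\Cl\}}$ and to $\pi(x)\1_{\{x\in\Cl,\,\btau_x\le T_0\}}$, and let $T_0\to\infty$. This shows that, for each fixed $z$, almost surely
\begin{equation}\label{erg}
\pi(Q_z)\sim\pi(Q_z\cap V_R)\sim\fm R^d,\qquad R\to\infty.
\end{equation}
These two facts identify the Gaussian part of the norm.

\begin{lemma}\label{lem-gauss}
Let $h_t$ be probability densities with respect to $\pi$. Suppose that the corresponding laws, with space scaled by $t^{-1/2}$, converge weakly to a law with a density $\varrho\in L^2(\mathbb R^d)$.
\begin{enumerate}
\item If $r_t=o(\sqrt t)$, then $\liminf_tt^{d/2}\|h_t\|^2_{\{|x|>r_t\}}\ge\fm^{-1}\int\varrho^2$.
\item If $0\le f_t\le h_t$ and $\EE(f_t)\le Bt^{-1-d/2}$, then for $\varepsilon>0$ and $R=\lceil\sqrt{\varepsilon t}\,\rceil$,
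\[
\limsup_tt^{d/2}\|f_t\|_{V_R}^2\le\fm^{-1}\textstyle\int\varrho^2+CB\varepsilon.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $R=\lceil\sqrt{\varepsilon t}\,\rceil$ and let $\varrho_z$ be the integral of $\varrho$ over $\sqrt\varepsilon(z+[0,1)^d)$. The $h_t$-probability of $Q_z$ tends to $\varrho_z$, with or without the sites $|x|\le r_t$. The sum $\varepsilon^{-d/2}\sum_z\varrho_z^2$ is at most $\int\varrho^2$ and converges to it as $\varepsilon\downarrow0$. Part (1) follows from Cauchy--Schwarz on each cube and \eqref{erg}.

For (2), use \eqref{nash}, and apply \eqref{erg} to the cubes with $|z|\le N$. The other cubes contribute at most $CR^{-d}$ times their total $h_t$-probability. By tightness this is negligible as $N\to\infty$.
\end{proof}

In particular, \eqref{clt} and part (1) give $\liminf_tt^{d/2}q_t\ge\kappa$, because $\int p_1^2=p_2(0)$.

\subsection{Reduction to deep sites}
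For $d\ge3$ define
\[
D(T)=\sum_{\substack{x\in\Cl\colon|x|\le T^2\\ \btau_x>T}}L_x^{2d}\,\pi(x)\,\tau_x^{-2}\,G(x)^2.
\]
This is the sum suggested by the computation in Sect.~\ref{sec2}.

\begin{proposition}\label{prop-red}
Let $d\ge3$, and let $\varphi>0$ be such that $t^{d/2}\varphi(t)$ is non-decreasing. Almost surely, $D=O(\varphi)$ implies $q_t=O(\varphi(t))$, and $D=o(\varphi)$ implies $q_t=\kappa t^{-d/2}+o(\varphi(t))$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$ and let $R=\lceil\sqrt{\varepsilon t}\,\rceil$. By Lemma~\ref{lem-depth}(2),
\[
\pi(x)u_t(x)^2=\frac{P(X_t=x)^2}{\pi(x)}\le CL_x^{2d}\pi(x)\tau_x^{-2}G(x)^2.
\]
To leave $[-R^4,R^4)^d$ by time $t$, the walk needs at least $\varepsilon^2t^2$ jumps, which has super-exponentially small probability. Also $u_t\le1/\pi(0)$, by reversibility. Hence
\begin{equation}\label{deep}
\|u_t\|^2_{\Cl\setminus V_R}\le CD(R^2)+o(t^{-d/2}).
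\end{equation}
Together with \eqref{spectral}, \eqref{nash} and $\pi(Q_z\cap V_R)\ge cR^d$, this gives for large $t$
\[
q_{2t}\le C\varepsilon q_t+C(\varepsilon t)^{-d/2}+CD(R^2),
\]
with $C$ independent of $\varepsilon$. Choose $\varepsilon$ so that $2^{d/2}C\varepsilon\le1/2$. We have $\varphi(t)\le2^{d/2}\varphi(2t)$ and $\varphi(R^2)\le\varepsilon^{-d/2}\varphi(t)$. So the locally bounded function $y(t)=q_t/\varphi(t)$ obeys
\[
y(2t)\le\frac12y(t)+C_\varepsilon\Bigl(\frac{1}{t^{d/2}\varphi(t)}+\frac{D(R^2)}{\varphi(R^2)}\Bigr).
\]
Iterating proves the first claim, and also the second when $t^{d/2}\varphi(t)\to\infty$.

In the remaining case $\varphi(t)\asymp t^{-d/2}$. Then $q_t=O(t^{-d/2})$ by the first claim, and $\EE(u_t)\le Bt^{-1-d/2}$ by \eqref{spectral}. Lemma~\ref{lem-gauss}(2) and \eqref{deep} give $\limsup_tt^{d/2}q_{2t}\le p_2(0)/\fm+CB\varepsilon$ for every small $\varepsilon$. This matches the lower bound from Lemma~\ref{lem-gauss}(1).
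\end{proof}

\subsection{Proof of the upper bounds in $d\ge4$}
For large $T$, all sites that contribute to $D(T)$ have $\tau_x>C_0$, because there $L_x=T^{o(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm2}(1) when $I(\psi)<\infty$]
Let $\varphi(t)=1/(t^2\psi(t))$. If $\btau_x>T$ and $\tau_x>C_0$, then
\[
T^2\psi(T)\le\btau_x^2\psi(\btau_x)\le L_x^C\tau_x^2\psi(\tau_x).
\]
By \eqref{green}, for large $T$,
\begin{equation}\label{tail}
\frac{D(T)}{\varphi(T)}\le C(\omega)\sum_{x\colon\btau_x>T}\frac{Y_x}{(1+|x|)^{2d-4}},\qquad Y_x=L_x^C\pi(x)\psi(\tau_x)\1_{\{x\in\Cl,\,\tau_x>C_0\}}.
\end{equation}
Lemma~\ref{lem-depth}(3) gives $\E Y_0^\theta\le CI(\psi)<\infty$. Since $2d-4=d/\theta$ and $\theta<1$,
\[
\sum_x\E\Bigl[1\wedge\frac{Y_x}{(1+|x|)^{2d-4}}\Bigr]\le C\,\E Y_0^\theta<\infty.
\]
Hence $\sum_xY_x(1+|x|)^{4-2d}$ converges a.s., and the sum in \eqref{tail} tends to zero as $T\to\infty$. Now apply Proposition~\ref{prop-red}.
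\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm2}(2)]
Let $d=4$. By Proposition~\ref{prop-red}, applied with $\varphi(t)=\chi(t)/t^2$, it suffices to show that
\begin{equation}\label{goal4}
\limsup_{T\to\infty}\frac{T^2D(T)}{\chi(T)}\le C(\omega)J(\chi).
\end{equation}
Here $\btau_x=L_x^9\tau_x$. Put $\eta_x=L_x^{26}\pi(x)$ and
\[
\xi_{x,k}=\eta_x\Bigl(\frac{2^k}{\btau_x}\Bigr)^2\1_{\{x\in\Cl,\ \tau_x>C_0,\ \btau_x>2^k\}},\qquad
Z_k=\sum_{|x|\le4^{k+1}}\frac{\xi_{x,k}\1_{\{\eta_x\le(1+|x|)^4\}}}{(1+|x|)^4}.
\]
By \eqref{fe}, $\E\eta_0<\infty$, so a.s.\ only finitely many $x$ have $\eta_x>(1+|x|)^4$. For each of them $\xi_{x,k}=0$ once $k$ is large. Thus \eqref{green} gives $T^2D(T)\le C(\omega)Z_k$ for $2^k\le T<2^{k+1}$ and large $k$.

We first bound the fluctuations of $Z_k$, as in Kolmogorov's proof of the strong law. Let $N_x$ be the number of sites $y$ such that $Q(y,L_y)$ meets $Q(x,L_x)$. It is $\TT$-measurable, and it has all moments because
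\[
N_0\le(4L_0+1)^4+\sum_y\1_{\{2L_y\ge|y|\}}.
\]
Given $\TT$, terms of $Z_k$ that belong to disjoint cubes are independent. Using $\sum_k\xi_{x,k}^2\le2\eta_x^2$, stationarity and \eqref{fe}, we get
\[
\sum_k\E\operatorname{Var}(Z_k\,|\,\TT)\le2\,\E\Bigl[N_0\eta_0^2\sum_{x\colon(1+|x|)^4\ge\eta_0}(1+|x|)^{-8}\Bigr]\le C\,\E[N_0\eta_0]<\infty.
\]
Therefore $Z_k-\E[Z_k|\TT]\to0$ a.s.

Next we bound the conditional mean. Let $\Phi_k(w,\tau)=w\min(2^{-k}\tau,2^k/\tau)^2$. Then $\xi_{x,k}\le L_x^C\Phi_k(\pi(x),\tau_x)\1_{\{\tau_x>C_0\}}$. Lemma~\ref{lem-depth}(3) and the ergodic theorem give
\[
\E[Z_k|\TT]\le Ch_k\sum_{|x|\le4^{k+1}}\frac{L_x^C}{(1+|x|)^4}\le C(\omega)\,k\,h_k,\qquad h_k=\E\bigl[\Phi_k(W,\Theta);\,0<M<W\bigr].
\]
For $i,j\in\Z$ let $a_i=\E[W;\,2^i<W\le2^{i+1}]$ and $a'_j=\PP(2^{-j-1}<M\le2^{-j})$. Both sequences are summable, $a_i\le2\delta(2^i)$ and $a'_j\le\delta(2^j)$. If $|i+j-k|<k/3$, then $i\ge k/3$ or $j\ge k/3$. Hence
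\[
h_k\le C\sum_{i,j}a_ia'_j4^{-|i+j-k|}\le C4^{-k/3}+C\sup_{i\ge k/3}\delta(2^i).
\]
For $i\ge k/3$, the assumptions on $\chi$ give $\chi(2^i)/i\le3\chi(2^k)/k$. So $\limsup_kkh_k/\chi(2^k)\le CJ(\chi)$, and \eqref{goal4} follows.
\end{proof}

\subsection{Dimensions two and three}
In low dimensions it is convenient to average over time. Let $\zeta$ be an independent exponential variable with mean one, and let $v_t=\int_0^\infty\e^{-s}u_{st}\dd s$ be the density of $X_{t\zeta}$. The function $g=tv_t$ is a resolvent kernel: with $\EE(\cdot,\cdot)$ the bilinear form of $\EE$,
\[
\EE(g,f)+t^{-1}\sum_x\pi(x)g(x)f(x)=f(0),\qquad f\in\ell^2(\pi).
\]
Taking $f=g\wedge a$ with $a>0$, we find
\begin{equation}\label{trunc}
\EE(g\wedge a)\le\EE(g,g\wedge a)\le a.
\end{equation}

\begin{lemma}\label{lem-res}
Let $d=2,3$. Almost surely, for all $t\ge2$ and $x\in\Cl$,
\[
v_t(x)\le C(\omega)\,t^{-d/2}\Bigl[1+\Bigl(\frac{\sqrt t}{1+|x|}\Bigr)^{(d-1)/2}\Bigr].
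\]
\end{lemma}

\begin{proof}
For $d=3$ use $v_t\le G/t$ and \eqref{green}. Let $d=2$. For $y\ne0$ we have $(1+1/t)g(y)=\sum_{y'}\sP_\omega(y,y')g(y')$, so $y$ is joined by a positive edge to a site where $g$ is strictly larger. An infinite path along which $g$ increases would visit $\cS$ infinitely often, contradicting $\sum_y\pi(y)g(y)=t$. So each $x$ is joined to $0$ by a path of positive edges on which $g\ge g(x)$.

Put $a=g(x)$ and $f=g\wedge a$, and suppose first that $r=|x|$ is large. Let $\ell$ and $\rho$ be the least powers of two with $\ell\ge r^{1/4}$ and $\rho\ge r$. Then $L_y\le\ell$ for $|y|\le r$. For $1\le i\le n:=\lfloor r/4\ell\rfloor$, the path contains a site of norm $(4i-2)\ell$. By Lemma~\ref{lem-reg}(1), it contains a site $y_i\in\cS$ within distance $\ell$ of that site. Thus $f(y_i)=a$ and $\bigl||y_i|-|y_j|\bigr|\ge2\ell|i-j|$. In particular, for $s\ge\ell$ each edge lies in at most $Cs/\ell$ of the cubes $Q(y_i,2\Lambda s)$.

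Pass from $f(y_i)$ to $A_\ell f(y_i)$ by Lemma~\ref{lem-reg}(2). Then use \eqref{step} to pass through the dyadic scales $s$ to $A_\rho f(y_i)$, and from there to $A_{2\rho}f(0)$. Averaging over $i$ and using Cauchy--Schwarz and \eqref{trunc},
\[
a-A_{2\rho}f(0)\le C\Bigl(\frac\ell{\sqrt n}+\sum_{\ell\le s<\rho}\sqrt{\frac s{\ell n}}+1\Bigr)\EE(f)^{1/2}\le C\sqrt a.
\]
At most $C(1+\log_+(\sqrt t/r))$ further uses of \eqref{step} lead to a scale $s\ge\sqrt t$, where $A_sf(0)\le Cs^{-2}\sum_y\pi(y)g(y)\le C$. Hence $a\le C+C(1+\log_+(\sqrt t/r))\sqrt a$, so that
\[
g(x)\le C\bigl(1+\log_+^2(\sqrt t/r)\bigr).
\]
For each of the finitely many remaining $x$, start from Lemma~\ref{lem-depth}(1) and use \eqref{step} centered at $x$. This gives $g(x)\le C(\omega)\log^2t$. Both bounds imply the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(1)]
By \eqref{clt}, Lemma~\ref{lem-gauss} applies to $h_t=v_t$ with $\varrho=\int_0^\infty\e^{-s}p_s\dd s$. Since $d\le3$,
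\[
\fm^{-1}\int\varrho^2=\fm^{-1}\int_0^\infty s\e^{-s}p_s(0)\dd s=\kappa\,\Gamma(2-d/2)<\infty.
\]
Fix $K$ and put $f_t=v_t\wedge Kt^{-d/2}$. By \eqref{trunc}, $\EE(f_t)\le Kt^{-1-d/2}$. Let $R=\lceil\sqrt{\varepsilon t}\,\rceil$. For any $N$,
\[
t^{d/2}\|f_t\|^2_{\Cl\setminus V_R}\le K^2t^{-d/2}\pi\bigl(Q(0,N\sqrt t)\setminus V_R\bigr)+K\,P\bigl(|X_{t\zeta}|>N\sqrt t\bigr).
\]
By \eqref{erg} and \eqref{clt}, this vanishes when $t\to\infty$ and then $N\to\infty$. Lemma~\ref{lem-gauss}(2), with $\varepsilon\downarrow0$, now gives $\limsup_tt^{d/2}\|f_t\|^2\le\kappa\Gamma(2-d/2)$.

By Lemma~\ref{lem-res}, $v_t=f_t$ outside $Q(0,\eta\sqrt t)$, where $\eta\to0$ as $K\to\infty$. The same lemma and the bound $\pi(Q(0,r))\le C(\omega)r^d$ give $\|v_t\|^2_{Q(0,\eta\sqrt t)}\le C(\omega)\eta t^{-d/2}$ for large $t$. Letting $K\to\infty$ and using Lemma~\ref{lem-gauss}(1) for the lower bound, we obtain
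\[
\int_0^\infty\e^{-s/t}\,s\,q_s\dd s=t^2\|v_t\|^2\sim\kappa\,\Gamma(2-d/2)\,t^{2-d/2}.
\]
Karamata's Tauberian theorem \cite[Section~XIII.5]{Fe} yields $\int_0^tsq_s\dd s\sim\kappa t^{2-d/2}/(2-d/2)$. Since $q$ is monotone, it follows that $q_t\sim\kappa t^{-d/2}$.
\end{proof}

\section{Laws with slow decay}\label{sec4}

Here we show that the conditions used in Sect.~\ref{sec3} are necessary. We need no off-diagonal lower bound on the heat kernel. Instead we use that the Green function at a trap is large, by \eqref{green}, and that it cannot be accumulated at late times unless $q$ decays slowly.

\subsection{Traps}
Let $d\ge4$. For $x\in4\Z^d$, let $e_x$ be the edge from $x$ to $x+(1,0,\dots,0)$. Let $W_x$ be its conductance and $M_x$ the largest conductance of the $4d-2$ adjacent edges. The list of types of these $4d-1$ edges is the \emph{pattern} at $x$. A pattern is \emph{admissible} if it has positive probability and implies $W_x\ge\alpha$ and $0<M_x\le1/\alpha$. We call $x$ a \emph{trap} if
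\begin{enumerate}
\item its pattern is admissible,
\item the outer endpoints of all edges adjacent to $e_x$ belong to $\cS$, and
\item $L_x\le L_*$, where $L_*$ is a large constant.
\end{enumerate}
This event is $\TT$-measurable.

Each admissible pattern occurs at a trap with positive probability. To see this, prescribe the pattern, make all other edges of $Q(x,3)$ moderate, and require that this cube be joined to infinity by outside edges with $\omega_e\ge\alpha$. This has positive probability, and we then take $L_*$ large. By the ergodic theorem, the traps with any given admissible pattern have positive density. Given $\TT$, the pairs $(W_x,M_x)$ at different traps are independent, each distributed as $(W,M)$ conditioned on the pattern.

At a trap we have $x\in\Cl$ and $b_x=M_x\wedge\alpha$. So, writing $\Theta_x=W_x/M_x$, we have $\btau_x\le C\Theta_x$ whenever $\Theta_x\ge1$. For a fixed $A\ge1$, let
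\[
\mathscr A_t=\bigl\{x\text{ a trap}\colon|x|\le t^{1/3},\ t/A\le\Theta_x\le At\bigr\}.
\]

\begin{lemma}\label{lem-low}
Almost surely, for all large $t$ and all $K\ge1$,
\[
\sum_{x\in\mathscr A_t}W_xG(x)^2\le C_Kt^2\|u_{Kt}\|^2_{Q(0,2t^{1/3})}+Ct\int_{2Kt}^\infty q_s\dd s,
\]
where the constants depend on $A$, and $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
Write $G=\int_0^{Kt}u_s\dd s+w$. Then $0\le w\le G$, so $w$ vanishes at infinity. By the spectral theorem and Fatou's lemma,
\[
\EE(w)\le\int\lambda^{-1}\e^{-2Kt\lambda}\mu(\mathrm d\lambda)=\int_{2Kt}^\infty q_s\dd s.
\]
For $R=\lceil C\sqrt t\,\rceil$ we have $\mathscr A_t\subset V_R\cap Q(0,R)$. Since $W_x\le\pi(x)$, inequality \eqref{FK} bounds $\sum_{x\in\mathscr A_t}W_xw(x)^2$ by the second term in the claim.

For $x\in\mathscr A_t$, regard $e_x$ as a set of two sites. The walk leaves this set at rate at most $2d/\Theta_x\le2dA/t$. Hence $P(X_s=x)\le\e^{2dAK}P(X_{Kt}\in e_x)$ for all $s\le Kt$. Also $\pi(e_x)\le4d\pi(x)$. By Cauchy--Schwarz, $\pi(x)u_s(x)^2\le C_K\|u_{Kt}\|_{e_x}^2$. The sets $e_x$ are disjoint, so this gives the first term.
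\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm2}(1) when $I(\psi)=\infty$]
The quantity $Y=W\psi(\Theta)\1_{\{M<W\}}$ is non-decreasing in $W$ and non-increasing in $M>0$. Since $W$ and $M$ are independent, $I(\psi)=\infty$ implies
\[
\E\bigl[Y^\theta;\,W\ge\alpha,\ 0<M\le1/\alpha\bigr]=\infty.
\]
So $Y^\theta$ has infinite mean conditionally on some admissible pattern. The traps with this pattern have positive density, and $(2d-4)\theta=d$. By the second Borel--Cantelli lemma, applied conditionally on $\TT$, almost surely for every $N\ge1$ there are infinitely many traps with $\Theta_x>1$ and
\begin{equation}\label{record}
W_x\psi(\Theta_x)>N|x|^{2d-4}.
\end{equation}
As $W_x\le\Theta_x/\alpha$ and $\psi(t)\le Ct^{(d-4)/2}$, these traps satisfy $|x|\le C\Theta_x^{1/4}$. Hence $\Theta_x\to\infty$ along them, and eventually $x\in\mathscr A_{\Theta_x}$.

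Suppose that $q_t=O(1/(t^2\psi(t)))$ for such an $\omega$. Since $\psi$ is non-decreasing, $\int_t^\infty q_s\dd s=O(1/(t\psi(t)))$. Lemma~\ref{lem-low} with $K=1$ and $t=\Theta_x$ gives $W_xG(x)^2\le C(\omega)/\psi(\Theta_x)$. By \eqref{green}, this contradicts \eqref{record} when $N$ is large.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm2}(2)]
Let $d=4$ and $A=2/\alpha$. Consider the event that $W$ is moderate and $1/2t<M\le1/t$, and the event that $t<W\le2t$ and $\alpha\le M\le1/\alpha$. On both we have $t/A\le\Theta\le At$. So for large $t$,
\[
\E\bigl[W;\ t/A\le\Theta\le At,\ W\ge\alpha,\ 0<M\le1/\alpha\bigr]\ge c\,\delta(t).
\]
Define
\[
Z(t)=\sum_{x\in\mathscr A_t,\ |x|\ge t^{3/10}}W_x|x|^{-4}.
\]
There are finitely many admissible patterns, and each occurs at a positive density of traps. Hence a.s.\ $\E[Z(t)|\TT]\ge c\,\delta(t)\log t$ for large $t$. Since $W_x\le Ct$ on $\mathscr A_t$,
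\[
\operatorname{Var}(Z(t)\,|\,\TT)\le Ct\,\E W\sum_{|x|\ge t^{3/10}}|x|^{-8}\le Ct^{-1/5}.
\]
Choose deterministic times $t_k\ge2^k$ along which $\delta(t)\log t/\chi(t)\to J(\chi)$. Then a.s.\ $Z(t_k)\ge c\,\delta(t_k)\log t_k-o(1)$. By \eqref{green} and Lemma~\ref{lem-low}, for every $K\ge1$,
\begin{equation}\label{low4}
J(\chi)\le C(\omega)\limsup_{t\to\infty}\frac1{\chi(t)}\Bigl(C_Kt^2\|u_{Kt}\|^2_{Q(0,2t^{1/3})}+Ct\int_{2Kt}^\infty q_s\dd s\Bigr).
\end{equation}

Suppose that $q_t=O(\chi(t)/t^2)$. Since $\chi(t)/\log t$ is non-increasing, $\chi(Kt)\sim\chi(t)$ and $\int_s^\infty\chi(r)r^{-2}\dd r\le C\chi(s)/s$. The second term in \eqref{low4} thus contributes at most $C(\omega)/K$. The first is bounded because $\|u_{Kt}\|^2=q_{2Kt}$. Hence $J(\chi)<\infty$.

Suppose further that $q_t=\kappa t^{-2}+o(\chi(t)/t^2)$. By Lemma~\ref{lem-gauss}(1), the sites outside $Q(0,2t^{1/3})$ contribute at least $(\kappa-o(1))(2Kt)^{-2}$ to $\|u_{Kt}\|^2$. So the first term in \eqref{low4} contributes nothing, and letting $K\to\infty$ gives $J(\chi)=0$. Together with the upper bounds, this proves Theorem~\ref{thm2}(2).
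\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm1}]
Part (2) is Theorem~\ref{thm2}(2) with $\chi=1$. For part (3) take $\psi(t)=t^{(d-4)/2}$, so that
\[
I(\psi)=\E\bigl[W^{d/4}M^{-\beta_{\rm c}};\,0<M<W\bigr].
\]
By independence, \eqref{moments} implies $I(\psi)<\infty$. The converse follows by restricting the expectation to $\{0<M<\alpha\le W\}$ and to $\{0<M\le1/\alpha<W\}$.

Finally, let $d\ge3$ and $\E\omega_e=\infty$. By \eqref{clt}, $X_t/\sqrt t\to0$ in $P$-probability. The Markov property and reversibility give $\int_t^\infty q_s\dd s=\sum_xP(X_t=x)G(x)$. By \eqref{green}, $t^{d/2-1}\int_t^\infty q_s\dd s\to\infty$, so $t^{d/2}q_t$ is unbounded.
\end{proof}

\subsection{Power-law tails}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For $\beta>\beta_{\rm c}$ apply Theorem~\ref{thm1}(3). Let $\beta\le\beta_{\rm c}$, so that $a=2+\beta/\theta\in(2,d/2]$. For $b>0$, let $\psi(t)=t^{a-2}(\log t)^{-b}$ for large $t$, extended by a constant for small $t$. This is allowed in Theorem~\ref{thm2}(1), and $I(\psi)<\infty$ if and only if
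\[
\E\bigl[M^{-\beta}|\log M|^{-b\theta};\,0<M<1/2\bigr]<\infty.
\]
The latter holds if and only if $b>1/\theta=2-4/d$. This proves \eqref{logs}, the case $b\le0$ following by comparison. It also shows that $q_t\le t^{-a+o(1)}$.

For the lower bound, the tail assumption allows us to choose $A$ so that, for large $t$,
\[
\PP\bigl(t/A\le\Theta\le At,\ W\ge\alpha,\ M>0\bigr)\ge ct^{-\beta}.
\]
Let $r_t=t^{\beta/d}\log t$. Since $\beta/d<1/4$, we have $r_t\le t^{1/3}$ for large $t$. Given $\TT$, the probability that $\mathscr A_t$ misses $Q(0,r_t)$ is at most $\exp(-c\log^dt)$ for large $t$. So a.s.\ $\mathscr A_t$ meets $Q(0,r_t)$ for all large integers $t$. Lemma~\ref{lem-low} and \eqref{green} then give, for any $\eta>0$,
\[
t^{2-a-o(1)}\le Ct^2q_{2t}+Ct\int_{2t}^\infty q_s\dd s\le Ct^{2+\eta}q_{2t}+t^{\,2-a-\eta(a-1)+o(1)}.
\]
Here we split the integral at $t^{1+\eta}$, and used monotonicity below that point and the upper bound on $q$ above it. The last term is negligible, so $q_{2t}\ge t^{-a-\eta-o(1)}$. As $\eta$ is arbitrary, \eqref{exponent} follows.
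\end{proof}

\section{Appendix: Regularity of the environment}\label{sec5}

\begin{proof}[Proof of Lemma~\ref{lem-reg}]
For small $\alpha$, the probability that $x$ lies in a hole of diameter at least $r$ decays exponentially in $r$. This is a result of~\cite{BP}, stated as Lemma~3.1 in~\cite{BBHK}; it concerns only the types of the edges. If $\PP(\omega_e>1/\alpha)<1/2d$, counting paths gives the same decay for the cluster of large edges at $x$.

The set $\cS$ is the infinite cluster of supercritical Bernoulli percolation. Write $B(y,s)$ for the balls in its graph distance. There is a constant $K$ such that, outside an event of probability at most $C\exp(-r^c)$, the following hold.
\begin{enumerate}
\item[(a)] The set $\cS$ meets $Q(x,r/2)$, and any two sites of $\cS\cap Q(x,r)$ are at graph distance less than $Kr$.
\item[(b)] For $y\in\cS\cap Q(x,r)$ and $r/2\le s\le Kr$, we have $|B(y,s)|\ge cs^d$ and, for all $f$,
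\[
\min_{a\in\mathbb R}\sum_{y'\in B(y,s)}(f(y')-a)^2\le Cs^2\sum_{\substack{\{y',y''\}\subset B(y,Cs)\\ \omega_{y'y''}\ge\alpha}}\bigl(f(y')-f(y'')\bigr)^2.
\]
\end{enumerate}
These are the volume bound and weak Poincar\'e inequality of Barlow \cite[Theorem~2.18 and Lemma~2.19]{Ba}, together with the comparison of distances of Antal and Pisztora \cite[Theorem~1.1]{AP}.

Pick $y\in\cS\cap Q(x,r/2)$. Then $B(y,r/2)\subset\cS\cap Q(x,r)\subset B(y,Kr)$. So (a) and (b) imply both inequalities in part (2) of the lemma for this $r$, with a suitable $\Lambda$. Let $L_x$ be the least power of two such that part (1) holds and (a), (b) hold for all integers $r\ge L_x$. This variable is $\TT$-measurable and has a stretched-exponential tail.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-mass}]
We may take $r$ to be an integer. The sum in question is at most $2T\Sigma$, where $\Sigma$ is the sum of $(\omega_e\wedge T)/T$ over the edges that meet $Q(y,r)$. These terms are independent, lie in $[0,1]$, and have total mean at most $C_1r^d/T$. Chernoff's bound gives
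\[
\PP(\Sigma\ge s)\le\Bigl(\frac{\e C_1r^d}{Ts}\Bigr)^s.
\]
Take $s=K(r^d/T+r^{1/2})$ with $K\ge1\vee2\e C_1$. If $r^d\le T^{1/2}$, the base is at most $T^{-1/2}$ and the bound is at most $T^{-K/2}$. Otherwise the base is at most $1/2$ and $s\ge T^{1/(4d)}$. For large $K$ these bounds are summable over all $T$, $y$ and $r$ in the statement. The Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
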